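\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Strong Haken in Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Strong Haken Theorem for families of handle decompositions with any number of parameters. It applies to spheres, disks and projective planes in every compact $3$-manifold, orientable or not. For $k$ parameters it uses $k+1$ parallel copies of the surface, and this number is optimal. As an application, we show that the Haken position of a Heegaard surface with respect to a sphere system in a closed manifold is unique up to moving trivial handles across the spheres.
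\end{abstract}

\section{Introduction}

A \emph{Heegaard splitting}
\[ M = V\cup_\Sigma W \]
of a compact connected three-manifold divides a handle decomposition into two halves: $V$ holds the handles of index $0$ and $1$, and $W$ those of index $2$ and $3$. When $M$ is cut along a sphere, the pieces inherit splittings provided that the sphere meets $\Sigma$ in just one circle. More generally, by a \emph{system} we mean a compact properly embedded surface $S\subset M$ whose components are spheres, disks or projective planes. They need not be essential or two-sided. We say that $\Sigma$ is in \emph{Haken position} for $S$ if it meets each component of $S$ transversely in exactly one circle.

Haken \cite{Haken} showed that a Heegaard surface of a reducible manifold is in Haken position for some essential sphere. Casson and Gordon \cite{CG} proved the analogue for disks, and Ochiai \cite{Ochiai} for two-sided projective planes. Scharlemann's \emph{Strong Haken Theorem} \cite{Sch} says that, in an orientable manifold, the spheres and disks can be prescribed. Hensel and Schultens \cite{HS} found a short proof for spheres using sphere complexes, and Taylor \cite{Taylor} a proof using thin position. Freedman and Scharlemann \cite{FS} took the next step and described how two solutions are related.

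These are statements about zero and one parameters. In this article we treat any number of parameters. The literal extension to families of Heegaard surfaces is false (Remark~\ref{rem:surfaces}), so we let handles be attached in any order. Call a smooth function on $M$ a \emph{Heegaard function} if at each critical point its Hessian is definite on some plane. (The boundary conditions are in Definition~\ref{def:F}.) Morse functions qualify. In a family of Heegaard functions, handles may slide and pairs of indices $(0,1)$ or $(2,3)$ may be born or die, but there is no stabilization or destabilization. Each component of the space $\F(M)$ of Heegaard functions determines a Heegaard splitting. For closed $M$, the components correspond exactly to the isotopy classes of splittings (Proposition~\ref{prop:components}).

A function is \emph{tight} on a system $S$ if its restriction to $S$ is Morse with the fewest possible critical points: one on each disk, two on each sphere and three on each projective plane. The Heegaard functions which are tight on $S$ form an open subset $\F(M,S)\subset\F(M)$.

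\begin{thm}[Strong Haken Theorem in Families]\label{thm:main}
Let $M$ be a compact connected $3$-manifold, and let $S_0,\dots,S_k$ be pairwise disjoint systems in $M$, for instance parallel copies of a two-sided system. Then the inclusion
\[ \F(M,S_0)\cup\dots\cup\F(M,S_k)\ \hookrightarrow\ \F(M) \]
is $k$-connected. If $M$ is closed and each $S_i$ is a separating sphere, it is not $(k+1)$-connected. For an infinite sequence of disjoint systems, the inclusion of the union is a weak homotopy equivalence.
\end{thm}

Here a map is $k$-connected if it is bijective on $\pi_j$ for $j<k$ and surjective on $\pi_k$. The systems may also move with the parameter (Theorem~\ref{thm:moving}). The case $k=0$ gives the Strong Haken Theorem for all surfaces of positive Euler characteristic, with no orientability hypothesis.

\begin{thm}\label{thm:existence}
Let $S$ be a system in a compact connected $3$-manifold $M$. Every Heegaard surface of $M$ is isotopic to one in Haken position for $S$.
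\end{thm}

The case $k=1$ gives uniqueness. A \emph{bubble move} slides a trivial handle along the Heegaard surface from one side of a sphere of $S$ to the other.

\begin{thm}\label{thm:uniqueness}
Let $S$ be a system of spheres in a closed connected $3$-manifold. Two Heegaard surfaces in Haken position for $S$ are isotopic if and only if they are related by bubble moves and isotopies through Haken positions.
\end{thm}

The closest earlier result is that of \cite{FS}, which concerns orientable manifolds and also allows disks. There the Heegaard surface stays fixed while the spheres move, and a second move, the eyeglass twist, is needed. Theorem~\ref{thm:uniqueness} also yields Gordon's conjecture, which for orientable manifolds is due to Bachman \cite{Bachman} and to Qiu and Scharlemann \cite{QS}.

\begin{cor}\label{cor:gordon}
A connected sum of unstabilized Heegaard splittings of closed $3$-manifolds, orientable or not, is unstabilized.
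\end{cor}

Our main tool is that a Heegaard function can be made tight on $S$ by a deformation supported in an arbitrarily small neighbourhood of $S$. Deformations near disjoint systems then do not interfere with each other. The cancellation of an extremum against a saddle is modelled on Alexander's proof of the Schoenflies theorem and on \cite{Schultens}. Passing through unordered handle decompositions is also the strategy of \cite{Taylor}. Combining modifications with disjoint supports is a familiar device in parametrised surgery, see for example \cite{GRW}.

\section{Heegaard Splittings and Heegaard Functions}

This section fixes conventions and relates functions to splittings. The material is essentially known; compare \cite{Takao} and the separable gradients of \cite{JTZ}. We work in the smooth category. Throughout, $M$ is a compact connected $3$-manifold whose boundary components are divided into two possibly empty sets $\partial_-M$ and $\partial_+M$.

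\subsection{Heegaard Splittings}

\begin{defn}
Let $F$ be a closed surface, possibly empty or disconnected. A \emph{compression body} on $F$ is a connected $3$-manifold obtained from $F\times[0,1]$ by adding $0$- and $1$-handles away from $F\times\{0\}$. A \emph{Heegaard splitting} $M=V\cup_\Sigma W$ is a decomposition along a closed surface into compression bodies $V$ on $\partial_-M$ and $W$ on $\partial_+M$. The two sides are ordered, and isotopies respect the order.
\end{defn}

A \emph{stabilization} adds a \emph{trivial handle} to $\Sigma$, that is, it forms the connected sum with an unknotted torus in a small ball. The result is well defined up to isotopy. We need Waldhausen's classification of the splittings of $S^3$ \cite{Waldhausen} only for Theorem~\ref{thm:uniqueness}, in the following twice-punctured form \cite[Section 3.1]{HS}.

\begin{thm}[Waldhausen's Theorem]\label{thm:waldhausen}
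Let $M$ be closed, let $X\subset M$ be a copy of $S^2\times[0,1]$, and let $\Sigma$ be a Heegaard surface in Haken position for $\partial X$. Then $\Sigma\cap X$ is properly isotopic in $X$ to a vertical annulus with some number of trivial handles.
\end{thm}

\subsection{Heegaard Functions}

\begin{defn}\label{def:F}
Let $f\colon M\to[-1,1]$ be smooth, with $f^{-1}(\pm1)=\partial_\pm M$ and with no critical points on $\partial M$. A critical point is \emph{lower} if the Hessian is positive definite on some plane, and \emph{upper} if it is negative definite on some plane. We call $f$ a \emph{Heegaard function} if every critical point is lower or upper. The space $\F(M)$ of such functions carries the $C^\infty$ topology.
\end{defn}

No critical point is both lower and upper, as two planes in $\mathbb R^3$ share a line. Nondegenerate points of index $0,1$ are lower, and those of index $2,3$ are upper. Being a Heegaard function is a local condition on $M$, and $\F(M)$ is open among the functions with the given boundary values.

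A \emph{gradient} of $f$ is its ascending gradient field for some Riemannian metric. Any field $\xi$ which is a gradient near the critical points and satisfies $\xi f>0$ elsewhere is a gradient. The next lemma is a form of Smale's rearrangement of handles.

\begin{lem}\label{lem:separate}
Let $f\in\F(M)$, and let $\xi$ be a vector field with finitely many zeros, all interior, such that $\xi f>0$ elsewhere. Suppose the zeros are divided into sets $Z_-,Z_+$ so that no orbit runs from $Z_+$ to $Z_-$. Then there is a decomposition $M=V\cup_\Sigma W$ along a closed surface, with $Z_-\cup\partial_-M\subset V$ and $Z_+\cup\partial_+M\subset W$, such that $\xi$ is transverse to $\Sigma$ and points into $W$. Any two such surfaces are isotopic along the orbits.
\end{lem}

\begin{proof}
Let $K_-$ be the union of $Z_-$ and the orbits ending in $Z_-$. Let $K_+$ be the union of $Z_+$ and the orbits starting in $Z_+$. Since $f$ increases along orbits, every sequence of orbits has a subsequence converging to a broken orbit. By hypothesis, no zero in $Z_+$ precedes a zero in $Z_-$ along a broken orbit. Hence $K_-$ and $K_+$ are compact and disjoint, and a limit of orbits outside $K_-\cup K_+$ contains exactly one orbit outside $K_-\cup K_+$. The orbit space of $\operatorname{int}M-(K_-\cup K_+)$ is therefore a compact Hausdorff surface, over which this set is a bundle with fibre $\mathbb R$. The required surfaces are exactly the sections of this bundle.
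\end{proof}

If $\xi$ is a gradient of $f$, and $Z_-,Z_+$ are the lower and upper critical points, we call $\Sigma$ a \emph{separating surface} for $f$. When $f$ is Morse, $\Sigma$ is a Heegaard surface. Indeed, $V$ is built from $\partial_-M$ using $0$- and $1$-handles, and it is connected because $M$ is obtained from it by adding $2$- and $3$-handles. The argument for $W$ is symmetric.

We use the standard description of generic paths \cite[Section 1]{Laudenbach}. Along a generic path in $\F(M)$ the functions are Morse, except for finitely many with one birth--death point. For a generic path of gradients, no orbit ever runs from an upper to a lower critical point. The reason is that at most two orbits leave each upper point, at most two arrive at each lower point, and points moving on a level surface generically do not collide.

\begin{prop}\label{prop:components}
Separating surfaces define a surjection from $\pi_0\F(M)$ to the set of isotopy classes of Heegaard splittings of $M$. If $M$ is closed, it is a bijection.
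\end{prop}

\begin{proof}
Along a generic path of functions and gradients, Lemma~\ref{lem:separate} gives a separating surface at each time, unique up to isotopy. It remains a separating surface at nearby times. So the map is well defined. It is onto because every splitting comes from an ordered Morse function.

Let $M$ be closed, and let $f,f'$ be Morse functions with isotopic separating surfaces. Add to $f$ a growing multiple of a function which increases along the orbits in a collar of its separating surface and is locally constant elsewhere, and rescale the values. This makes a level set into a separating surface. Do the same for $f'$. After an isotopy, $f$ and $f'$ have the same separating surface $\Sigma$ as zero set, and agree near it. By symmetry it suffices to join $f|_V$ to $f'|_V$, relative to a neighbourhood of $\Sigma$, through functions with only lower critical points.

Call a finite set $\Delta$ of disjoint properly embedded disks in $V$ \emph{complete} if it cuts $V$ into balls. Inessential and parallel disks are allowed. For a Morse function on $V$ of the kind considered, the ascending disks of the index one points of a generic gradient form a complete set, with one minimum in each ball. Every complete set arises in this way. Three observations finish the proof.

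First, functions $f,f'$ with isotopic sets $\Delta$ can be joined. Rearrange the critical values \cite[Section 4]{Milnor} so that both have all minima at one level and all index one points at another. The part of $V$ above an intermediate level is determined, together with its function, by the curves $\partial\Delta$. The resulting diffeomorphism extends over the remaining balls, still respecting the functions, since every diffeomorphism of $S^2$ is isotopic to an isometry \cite{Smale}. So $f=f'\circ h$ for a diffeomorphism $h$ of $V$ which is the identity near $\Sigma$. Such an $h$ is isotopic to the identity relative to $\Sigma$: straighten it on $\Delta$ using irreducibility of $V$, and then use Cerf's theorem that $\mathrm{Diff}(D^3\text{ rel }\partial)$ is connected \cite{Cerf}.

Second, suppose that $\Delta$ and $\Delta-\{D\}$ are both complete. Then $D$ lies between two different balls. Lower its critical point below the other index one points, and cancel it against the minimum of one of these balls \cite[Theorem 5.4]{Milnor}. This joins a function for $\Delta$ to one for $\Delta-\{D\}$.

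Third, any two complete sets $\Delta,\Delta'$ are related by isotopies and by adding and deleting disks, through complete sets. Remove circles of intersection by an isotopy. An outermost arc of intersection in $\Delta'$ surgers some $D\in\Delta$ into two disks $D',D''$. Adding these and then deleting $D$ preserves completeness and reduces the number of arcs. Once the two sets are disjoint, pass through their union.
\end{proof}

\section{Tight Surfaces}

In this section we make a single function tight on a system $S$, and deduce Theorem~\ref{thm:existence}. We use coordinates $(x,s)$ on a tubular neighbourhood of $S$, where $x\in S$ and $S=\{s=0\}$. Over a one-sided component, $s$ is defined only up to sign. The surfaces on which $|s|$ is constant are called \emph{slices}. We write $\varphi=f|_S$; a \emph{saddle} always means an index one critical point of $\varphi$.

The following observation is used repeatedly. \emph{If a critical point of a function is a nondegenerate extremum of its restriction to a slice, then it is lower or upper.}

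\subsection{Changing the Function near a System}

Fix a smooth even function $\beta\colon\mathbb R\to[0,1]$ which is supported in $(-1,1)$ and equals $1$ near $0$.

\begin{lem}\label{lem:replace}
Let $f\in\F(M)$. Suppose that $\varphi$ is Morse and that its saddles are regular points of $f$. Let $f'$ be a function defined near $S$ such that $f'=f$ on $S$ and near $\partial M$, and $df'=df$ at each saddle. Then for all small $\eps>0$ the functions
\[ f^\tau=f+\tau\,\beta(s/\eps)\,(f'-f),\qquad 0\le\tau\le1, \]
lie in $\F(M)$. One $\eps$ works for a compact family of such pairs $f,f'$.
\end{lem}

\begin{proof}
As $\eps\to0$, the restrictions of $f^\tau$ to the slices with $|s|\le\eps$ converge uniformly to $\varphi$ in the $C^2$ topology. So any critical point of $f^\tau$ on these slices is close to a critical point of $\varphi$. Near an extremum of $\varphi$ it is lower or upper, by the observation above.

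Near a saddle $\sigma$, write $f'-f=s\,v(x,s)$. Then
\[ \partial_s f^\tau=\partial_s f+\tau\,\beta(s/\eps)\,\partial_s(f'-f)+\tau\,(s/\eps)\,\beta'(s/\eps)\,v . \]
Both $\partial_s(f'-f)$ and $v$ vanish at $\sigma$, and their coefficients are bounded independently of $\eps$. Since $\partial_sf(\sigma)\neq0$, there are no critical points in a neighbourhood of $\sigma$ independent of $\eps$. Finally, $f^\tau-f$ is uniformly small and vanishes on a fixed neighbourhood of $\partial M$, so the conditions on the values of $f^\tau$ hold. All estimates are uniform over compact families.
\end{proof}

\subsection{Tightening}

\begin{lem}\label{lem:reeb}
Suppose $\varphi$ is Morse with distinct critical values, and $f$ is not tight on a component $P$ of $S$. Then there is a saddle $\sigma\in P$, with value $c$, such that for small $\delta>0$:
\begin{enumerate}
\item the component $Y$ of $\varphi^{-1}[c-2\delta,c+2\delta]$ containing $\sigma$ is a pair of pants;
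\item of the two boundary circles of $Y$ at the same level, one bounds a disk $D\subset P-\operatorname{int}Y$ containing exactly one critical point.
\end{enumerate}
\end{lem}

\begin{proof}
Collapse each component of each level set of $\varphi|_P$ to a point. The resulting Reeb graph is a tree, since the finite group $\pi_1P$ maps onto its fundamental group. Its leaves are the extrema and, for a disk, $\partial P$. A saddle gives a vertex of valence three if its level component has a pair of pants as neighbourhood. Otherwise the neighbourhood is a twice-punctured projective plane and the valence is two.

The number of leaves exceeds the number of trivalent vertices by two. Comparing with $\chi(P)$, we find one bivalent vertex if $P$ is a projective plane, and none otherwise. As $f$ is not tight on $P$, there is a trivalent vertex. Choose as root the vertex $\partial P$, the bivalent vertex, or any leaf, according as $P$ is a disk, a projective plane or a sphere. Let $\sigma$ be a trivalent vertex farthest from the root. Two of its three edges lead directly to extrema. At least one of these is among the two edges which leave $\sigma$ on the same side of the level $c$.
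\end{proof}

\begin{prop}[Local Strong Haken Theorem]\label{prop:local}
Let $f\in\F(M)$ and let $N$ be a neighbourhood of a system $S$. There is a path in $\F(M)$ from $f$ to a function which is tight on $S$, along which all functions agree with $f$ outside $N$.
\end{prop}

\begin{proof}
All changes below are made inside $N$. After a small perturbation, $\varphi$ is Morse with distinct critical values, and its saddles are regular points of $f$. If $f$ is not tight, we will lower the number of critical points of $\varphi$ by two. Repeating this proves the proposition.

Take $\sigma,c,\delta,Y,D$ from Lemma~\ref{lem:reeb}. By symmetry, assume that the critical point $m\in D$ is a maximum. The annulus $R=Y\cup D$ contains only the critical points $m$ and $\sigma$, and its boundary circles lie at the levels $c\pm2\delta$. Its core is a two-sided circle in $P$ and hence bounds a disk in $P$. We can therefore choose the sign of $s$ over $R$. Put $a=\partial_sf(\sigma)\ne0$. By Lemma~\ref{lem:replace} we may assume that
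\[ f(x,s)=\varphi(x)+as\qquad\text{on } R\times[-\eps,\eps], \]
where $\eps$ is so small that $\varphi(R)+[-|a|\eps,|a|\eps]\subset(-1,1)$.

We now flatten $\varphi$ to the level of the saddle. Let $\theta$ be a smooth function on $[c-2\delta,c+2\delta]$ which is the identity near the endpoints, equals $c$ on $[c-\delta,c+\delta]$, and has positive derivative elsewhere. Let $L$ be the component of $R\cap\{\varphi>c\}$ containing $m$. Define
\[ \tilde\varphi=c\ \text{ on }L,\qquad \tilde\varphi=\theta\circ\varphi\ \text{ on }R-L,\qquad \tilde\varphi=\varphi\ \text{ on }S-R. \]
This function is smooth, since it is constant near $\overline L$. At every point $d\tilde\varphi$ is a nonnegative multiple of $d\varphi$. Hence for $0\le r<1$ the function $\varphi_r=(1-r)\varphi+r\tilde\varphi$ has the same critical points as $\varphi$, and $m$ is a nondegenerate maximum of $\varphi_r$.

Write $b(s)=\beta(s/\eps)$. For $0\le\tau\le1$, set
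\[ f^\tau(x,s)=\varphi_{\tau b(s)}(x)+as\qquad\text{on }R\times[-\eps,\eps], \]
and $f^\tau=f$ elsewhere. On $R\times[-\eps,\eps]$ we have
\[ \partial_sf^\tau=a+\tau\,b'(s)\,\bigl(\tilde\varphi(x)-\varphi(x)\bigr). \]
Let $(x,s)$ be a critical point of $f^\tau$ in this set. If $\tau b(s)=1$, then $b'(s)=0$ and $\partial_sf^\tau=a$, which is impossible. So $\tau b(s)<1$, and $x$ is $\sigma$ or $m$. At $\sigma$ we have $\tilde\varphi=\varphi$, so again $\partial_sf^\tau=a$. Thus $x=m$, and the critical point is upper. This shows that $f^\tau\in\F(M)$ for all $\tau$.

The restriction of $f^1$ to $S$ is $\tilde\varphi$. On $R$, it is constant on a closed middle annulus. It has no critical points on the two remaining collars, being less than $c$ on one and greater than $c$ on the other. So we can identify $R$ with $S^1\times[0,1]$ in such a way that $\tilde\varphi$ is a nondecreasing function of the second coordinate. An arbitrarily small perturbation, supported in the interior of $R$, makes its derivative positive. As $\F(M)$ is open, this perturbation is realised by a path in $\F(M)$. The critical points $m$ and $\sigma$ have disappeared, and no others have been created on $S$.
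\end{proof}

\subsection{Haken Position}

\begin{prop}\label{prop:position}
If $f\in\F(M)$ is tight on $S$, then the Heegaard splitting determined by $f$ has a representative in Haken position for $S$.
\end{prop}

\begin{proof}
Perturb $f$ so that the saddles, of which there is one on each projective plane, are regular points of $f$. By Lemma~\ref{lem:replace} we may assume that near each critical point of $\varphi$ the function $f$ is given by the table below, with $a\ne0$. After a perturbation away from $S$, it is Morse. Define a vector field $\xi$ near these points by the last column.
\[
\begin{array}{lll}
\text{minimum:} & f=\varphi+s^2, & \xi=\nabla\varphi+2s\,\partial_s,\\
\text{maximum:} & f=\varphi-s^2, & \xi=\nabla\varphi-2s\,\partial_s,\\
\text{saddle:}  & f=\varphi+as,  & \xi=\nabla\varphi+as^2\,\partial_s.
\end{array}
\]
Using a partition of unity, extend $\xi$ to a field on $M$ which is tangent to $S$, is a gradient near the critical points of $f$, and satisfies $\xi f>0$ except at these points and at the saddles. Let $Z_+$ consist of the upper critical points, and $Z_-$ of the lower critical points and the saddles.

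The only orbits leaving $Z_+$ are the two from each point of index two, and they miss $S$. The points flowing to a given zero in $Z_-$ form a set of dimension at most two; at a saddle it is locally a half-plane. So a small perturbation of $\xi$, away from $S$ and the zeros, removes all orbits from $Z_+$ to $Z_-$. Let $M=V\cup_\Sigma W$ be given by Lemma~\ref{lem:separate}. Near each saddle, add to $\xi$ a bump function times $a\,\partial_s$, supported in the interior of $V$. The result is a gradient of $f$, so $\Sigma$ is a separating surface for $f$.

Return to the field $\xi$ tangent to $S$. It is transverse to $\Sigma$, so $\Sigma$ is transverse to $S$. Suppose that a component $P$ of $S$ contains a maximum of $\varphi$. Then $P\cap W$ misses $\partial P$, the field points inwards along its boundary, and its only zero is that maximum. So $P\cap W$ is a disk. Otherwise $P$ is a disk with a single minimum, and $P\cap V$ is a disk for the same reason. In both cases $P\cap\Sigma$ is one circle.
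\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Choose a Morse function for the given splitting and apply Proposition~\ref{prop:local}. By Proposition~\ref{prop:components}, the resulting tight function determines the same splitting. Now apply Proposition~\ref{prop:position}.
\end{proof}

\section{Heegaard Splittings of Connected Sums}

In this section $M$ is closed and $S$ is a system of spheres with a fixed collar. We first show that a tight function determines its Haken position. We then deduce Theorem~\ref{thm:uniqueness} from the $1$-connectivity in Theorem~\ref{thm:main}, whose proof in Section~\ref{sec:families} does not depend on this section.

Call $f\in\F(M,S)$ \emph{even} if $f(x,s)=f(x,-s)$ near $S$ and the critical points of $f|_S$ are nondegenerate local extrema of $f$. For such a function we use metrics which are products near $S$, so that the gradient is tangent to $S$. If $f$ is also Morse, a generic such metric gives a separating surface. It is in Haken position, by the last paragraph of the proof of Proposition~\ref{prop:position}.

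\begin{prop}\label{prop:Phi}
This construction defines a surjection $\Phi_S$ from $\pi_0\F(M,S)$ to the set of Heegaard surfaces in Haken position for $S$, taken up to isotopy through Haken positions. If $S'$ is a union of components of $S$, then every representative of $\Phi_S(f)$ represents $\Phi_{S'}(f)$.
\end{prop}

\begin{proof}
Let $f\in\F(M,S)$. On each sphere of $S$, let $\mu$ be the mean of the maximum and minimum of $\varphi$. Lemma~\ref{lem:replace}, with $f'=\varphi+(\mu-\varphi)s^2$, deforms $f$ within $\F(M,S)$ to an even function. This deformation can be applied to a whole path at once, and it keeps even functions even. So every component of $\F(M,S)$ contains an even Morse function, and any two of these are joined by a path of functions which are even on a common neighbourhood of $S$.

Along such a path, the only critical points near $S$ are nondegenerate extrema. We can therefore make the path of functions and gradients generic by a perturbation away from $S$. As in Proposition~\ref{prop:components}, the separating surfaces at its ends are related by finitely many isotopies along orbits. These preserve $S$, so $\Phi_S$ is well defined. A function which is even for $S$ is even for $S'$, and this gives the last assertion.

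For surjectivity, let $\Sigma$ be in Haken position. We may assume that it is vertical in the collar. For each sphere $P$ of $S$, regard a product neighbourhood of the disk $P\cap V$ as a $0$-handle. The rest of $V$ is a union of handlebodies, so this extends to a decomposition of $V$ into $0$- and $1$-handles. Do the same in $W$. A Morse function for these decompositions, with zero set $\Sigma$, can be chosen symmetric in $s$ near $S$, and so that its restriction to each of the disks has one critical point, at the centre of the handle. It is even, and $\Sigma$ is a separating surface for it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
A bubble move does not change the isotopy class of a Heegaard surface in $M$. For the converse, let $S'$ be a parallel copy of $S$ in its collar. Let $h$ be a diffeomorphism which moves points along the collar lines and takes $S'$ to $S$. Let $\mathcal B$ be the set of Haken positions for $S$, modulo bubble moves and isotopies through Haken positions. Consider the locally constant maps
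\[ \Phi_S\colon\F(M,S)\to\mathcal B,\qquad h\circ\Phi_{S'}\colon\F(M,S')\to\mathcal B. \]

We claim that they agree on a function $f$ which lies in both domains. Let $\Sigma$ represent $\Phi_{S\cup S'}(f)$, so that the two values are $\Sigma$ and $h(\Sigma)$. By Theorem~\ref{thm:waldhausen}, after an isotopy preserving $S\cup S'$, the surface $\Sigma$ meets the collar in vertical annuli with some trivial handles between $S$ and $S'$. Then $h(\Sigma)$ is obtained from $\Sigma$ by sliding these handles across $S$. This proves the claim.

We thus have a locally constant map $\F(M,S)\cup\F(M,S')\to\mathcal B$. By Theorem~\ref{thm:main} with $k=1$, it factors through $\pi_0\F(M)$. Now let $\Sigma_0,\Sigma_1$ be isotopic Heegaard surfaces in Haken position. By Proposition~\ref{prop:Phi}, they represent $\Phi_S(f_0)$ and $\Phi_S(f_1)$ for some $f_0,f_1$. These functions lie in one component of $\F(M)$ by Proposition~\ref{prop:components}. Hence $\Sigma_0$ and $\Sigma_1$ agree in $\mathcal B$.
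\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gordon}]
Let $\Sigma$ be the connected sum, and $S$ the summing sphere. An isotopy through Haken positions preserves the isotopy classes of the two summands. A bubble move is possible only if one of them is stabilized. So by Theorem~\ref{thm:uniqueness}, every Haken position of $\Sigma$ has unstabilized summands. Suppose that $\Sigma$ is a stabilization of $\Sigma'$. Put $\Sigma'$ in Haken position by Theorem~\ref{thm:existence}, and stabilize it away from $S$. This is a Haken position of $\Sigma$ with a stabilized summand, a contradiction.
\end{proof}

\section{Strong Haken Theorem in Families}\label{sec:families}

We return to an arbitrary compact connected $M$, and let both the function and the systems depend on the parameter. Taking the function to be constant gives a statement about one Heegaard splitting and a family of systems.

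\begin{thm}\label{thm:moving}
Let $K$ be a compact polyhedron of dimension at most $k$. For $t\in K$, let $f_t\in\F(M)$ and let $S_0(t),\dots,S_k(t)$ be pairwise disjoint systems, all depending continuously on $t$ in the $C^\infty$ topology. Then there is a homotopy $f_t^\tau$ in $\F(M)$, with $f_t^0=f_t$, such that each $f^1_t$ is tight on at least one $S_i(t)$. If $f_t$ already has this property for all $t$ in a closed set $K_0\subset K$, we can arrange that $f^\tau_t$ has it for all $t\in K_0$ and all $\tau$.
\end{thm}

\begin{proof}
Fix metrics on $M$ and $K$. Choose $r>0$ so that, for each $t$, the open $r$-neighbourhoods $N_i(t)$ of the systems $S_i(t)$ are pairwise disjoint. A \emph{tightening of $S_i$ over $U\subset K$} is a path $u^\tau$, $0\le\tau\le1$, of smooth functions on $M$ with $u^0=0$, such that for all $t\in U$:
\begin{enumerate}
\item each $u^\tau$ is supported in $N_i(t)$;
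\item each $f_t+u^\tau$ lies in $\F(M)$;
\item $f_t+u^1$ is tight on $S_i(t)$.
\end{enumerate}
Proposition~\ref{prop:local} gives a tightening over each single point $t$, supported in a compact subset of $N_i(t)$. The three conditions are open and the path is compact, so it is a tightening over a neighbourhood of $t$.

Let $T_i\subset K$ be the open set on which $f_t$ is already tight on $S_i(t)$. Choose $\delta>0$ so that every $S_i$ has a tightening over every $\delta$-ball in $K$, and every $\delta$-ball centred in $K_0$ lies in some $T_i$. Triangulate $K$ so finely that the closed vertex stars of the barycentric subdivision have diameter less than $\delta$.

For a simplex $A$ of the triangulation, let $U_A$ be the closed star of its barycentre in the subdivision. Let $\lambda_A\colon K\to[0,1]$ be the barycentric coordinate of that vertex, which is supported in $U_A$. Put $\rho_A=\min\{1,(k+1)\lambda_A\}$. For a given $t$, the simplices with $\rho_A(t)>0$ form a chain of faces, so their dimensions are distinct. There are at most $k+1$ of them, so at least one has $\rho_A(t)=1$.

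For each $A$, choose a tightening $u_A$ of $S_{\dim A}$ over $U_A$. If $U_A\subset T_{\dim A}$, take $u_A=0$. Define
\[ f_t^\tau=f_t+\sum_A u_A^{\,\tau\rho_A(t)} . \]
This is continuous in $(t,\tau)$. For fixed $t$, the nonzero summands are supported in different sets $N_i(t)$. As being a Heegaard function is a local condition, $f^\tau_t\in\F(M)$. If $\rho_A(t)=1$ and $i=\dim A$, then $f^1_t=f_t+u^1_A$ on $N_i(t)$, so $f_t^1$ is tight on $S_i(t)$.

Finally, let $t\in K_0$, and suppose the $\delta$-ball about $t$ lies in $T_i$. Every $i$-simplex $A$ with $\rho_A(t)>0$ has $U_A\subset T_i$, and hence $u_A=0$. So $f^\tau_t=f_t$ on $N_i(t)$, and $f^\tau_t$ is tight on $S_i(t)$ for all $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:moving} with constant systems to the pairs $(K,K_0)=(D^j,\partial D^j)$ for $j\le k$. This shows that the inclusion is $k$-connected. The statement about infinite sequences follows, because a compact subset of $\bigcup_i\F(M,S_i)$ lies in a finite subunion.

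Now let $M$ be closed and let each $S_i$ be a separating sphere. Choose disjoint collars $S_i\times[-2,2]$, and put $S_i^\pm=S_i\times\{\pm1\}$. Take a Heegaard surface in Haken position for the union of all the $S_i^\pm$. Stabilize it once between $S_i^-$ and $S_i^+$ for each $i$, and call the result $\Sigma$. By Proposition~\ref{prop:Phi}, this Haken position comes from a function $f$ which is tight on all the $S_i^\pm$.

Let $Q=[-1,1]^{k+1}$. For $t=(t_0,\dots,t_k)\in Q$, let $h_t$ be a diffeomorphism supported in the collars and given by $(x,s)\mapsto(x,s+t_i)$ near $S_i$, depending continuously on $t$. Put $f_t=f\circ h_t$. On the faces $t_i=\pm1$ the function $f_t$ is tight on $S_i$, and $\Phi_{S_i}(f_t)$ is represented by $h_t^{-1}(\Sigma)$. For $g\in\F(M,S_i)$, let $e_i(g)$ be the Euler characteristic of the part of $\Phi_{S_i}(g)$ on the negative side of $S_i$. This is locally constant in $g$. Because of the stabilization, $e_i(f_t)$ takes different values $e_i^+$ and $e_i^-$ on the faces $t_i=1$ and $t_i=-1$.

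Suppose the inclusion were $(k+1)$-connected. Then the family $f_t$ would be homotopic, relative to $\partial Q$, to a family $g_t$ such that the open sets $T_i=\{t: g_t\in\F(M,S_i)\}$ cover $Q$. No $T_i$ is all of $Q$, since $e_i^+\neq e_i^-$. Define
\[ d_i(t)=\pm\operatorname{dist}(t,Q-T_i), \]
with the plus sign exactly when $t\in T_i$ and $e_i(g_t)=e_i^+$. Each $d_i$ is continuous, positive on the face $t_i=1$ and negative on the face $t_i=-1$. By the Poincar\'e--Miranda theorem, $d_0,\dots,d_k$ have a common zero. This point lies in no $T_i$, a contradiction.
\end{proof}

The example above uses a stabilized splitting. We have not determined the exact connectivity of the inclusion over the components of $\F(M)$ that belong to unstabilized splittings.

\begin{rem}\label{rem:surfaces}
Theorem~\ref{thm:main} fails if functions are replaced by Heegaard surfaces and tightness by Haken position. Let $\Sigma$ be a genus two Heegaard surface of a connected sum of two lens spaces, in Haken position for the summing sphere $S$. Let $S_0=S,S_1,\dots$ be any number of parallel copies. Disjoint essential separating curves on a genus two surface are parallel. So if a loop of Heegaard surfaces based at $\Sigma$ is at all times in Haken position for some $S_i$, its monodromy preserves the isotopy class of $\Sigma\cap S$.

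Now take a meridian of $V$ in one summand, a meridian of $W$ in the other, and an arc joining them which crosses $S$ once. The associated eyeglass twist \cite{FS} is a loop of Heegaard surfaces. Its monodromy is a product of Dehn twists, with signs, about the two meridians and their band sum. Only the band sum meets $\Sigma\cap S$, and it does so essentially, so this curve is not preserved. The inclusion of spaces of surfaces is therefore not even $1$-connected.
\end{rem}

\end{document}
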